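# Symmetry-breaking on-off intermittency as a random sample-and-hold amplifier: Robustness for general drives, a unique resonance and the loss of information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near the stability threshold of an invariant subspace, symmetry-breaking bursts can amplify a signal buried in noise of level $\sigma_2=e^{-L}$. We prove that as $L\to\infty$ the nonlinear system acts as a sample-and-hold device, without an adiabatic or Markov assumption. Supersensitivity is then robust for all bounded or Gaussian drives with a regular scaling limit, including the Lorenz flow. Its logarithmic law is not universal: fractional noise of Hurst index $H$ gives a response of order $L^{1-1/H}$. For white noise and weakly coupled chaos we find the input-output correlation explicitly and prove that it has exactly one resonance peak. The threshold output carries at most a fraction $\pi^2/(2L^2)$ of the capacity of the input channel, and this order is attained.

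## I. Introduction

On-off intermittency occurs when the transverse Lyapunov exponent $\lambda$ of an invariant subspace is near zero and its local value fluctuates, with strength $\sigma_1$. The logarithm of the distance $x$ from the subspace then wanders between the level of the perturbations and that of the nonlinearity [1]. If a burst cannot change sides, a minute signal $ps(t)$ can decide its sign [2]. Zhou and Lai [3] and Hu and Zhou [4] included additive noise of level $\sigma_2$. From a static Fokker-Planck solution with effective walls at $\pm x_b$, they estimated

$$\langle x\rangle\approx s\,\frac{x_b}{\ln(x_b/A)}\tanh\frac{\pi R}{\sigma_1},\qquad R=\frac p{\sigma_2},\quad A=\max(p,\sigma_2).\tag{1}$$

Hu and Zhou also simulated the correlation $C$ between a bit stream and a thresholded output. They observed resonances in $\lambda$ and $\sigma_1$, and values of $C$ above the correlation of the noisy input, which they called information gain. They proposed that these features are universal.

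Later work treated dichotomous driving [5] and the role of low frequencies in the drive [6]. Long-memory drives have been related to fractional Brownian motion through scaling arguments and simulations [7,8]. There is also a rigorous theory of perturbed diffusions with attracting or repelling invariant surfaces [9]. To our knowledge, none of this work gives the resonance curve, proves robustness for a deterministic drive, or bounds the transmitted information.

This paper does all three, in Theorems 1–3. The proofs show that the system reads its input only at the deep minima of the integrated drive. For Brownian motion these are the $h$-minima of Neveu and Pitman [10], which play a similar role in the random field Ising chain [11]. With a periodic drive, the same principle is that of the superregenerative receiver [12].

## II. The model

We keep the nonlinearity and study

$$\dot x=[\lambda+\sigma_1\xi(t)]x-xg(x)+\sigma_2e(t)+ps(t).\tag{2}$$

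The function $g\ge0$ is even and locally Lipschitz. For some $c,\kappa>0$, it satisfies $g(x)\le c|x|$ for $|x|\le1$ and $g(x)\ge|x|^\kappa/c$ for $|x|\ge1$. Put $F(x)=g(x)\operatorname{sgn}x$, so that $F(x)=x$ when $g(x)=|x|$.

The integrated drive $Z(t)=\lambda t+\sigma_1\int_0^t\xi$ is a continuous process with stationary increments. The noise $e$ is the derivative of a Wiener process $B$. Equation (2) means that $\tilde x=xe^{-Z}$ solves

$$d\tilde x=-\tilde x\,g(x)\,dt+\sigma_2e^{-Z}(Rs\,dt+dB),$$

which is the Stratonovich rule when $\xi$ is white. The signal is $s(t)=S(t/T)$, where $S$ consists of independent fair bits $\pm1$ of unit duration with a uniform phase. Its correlation function is $\rho(u)=(1-|u|)_+$. The processes $Z$, $B$ and $S$ are independent.

We let $L=\ln(1/\sigma_2)\to\infty$, allow the other parameters to depend on $L$, and make two assumptions.

**(A1)** There is a time scale $a\to\infty$ with $\ln a=o(L)$ such that $\zeta_L(t)=Z(at)/L$ converges in law, locally uniformly, to a process $\zeta$. For some $h>0$ and all $n\ge1$, $E|\zeta_L(t)|^n\le c_nt^{nh}$ on $[0,1]$.

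**(A2)** Almost surely, $\zeta$ has rises and falls larger than 1 in the arbitrarily remote past, and no two of its local extrema differ in height by 0 or 1.

We also take $\ln(1+R)=o(L)$ and $T/a\to\theta\in(0,\infty]$. The adiabatic limit is $\theta=\infty$. There are three main examples, in which $W$ denotes a Wiener process.

- *White noise.* If $\lambda L/\sigma_1^2\to\mu$, then $a=L^2/\sigma_1^2$ and $\zeta(t)=\mu t+W(t)$.
- *Deterministic chaos.* Let $\xi$ be a centered Hölder observable of unit asymptotic variance on an Axiom A or Lorenz attractor, with its physical measure. The invariance principle and moment bounds of [13,14] give (A1), with the same $a$ and $\zeta$.
- *Fractional noise.* If $Z$ is $\sigma_1$ times a fractional Brownian motion of index $H\in(0,1)$, then $a=(L/\sigma_1)^{1/H}$ and $\zeta$ is that fractional Brownian motion.

In each case the first part of (A2) follows from ergodicity of the increments. For the second part, take two disjoint closed intervals and a smooth Cameron-Martin function with different constant values on them. Shifting along this function shows that the difference of the extreme values on the two intervals has no atoms.

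As in [4], the output $X(t)$ is the sign of $x$ at the last time when $|x|\ge x_{th}$. We take $x_{th}=1/a$. For white noise of fixed strength, any constant threshold is also allowed. Define

$$C=E[s(0)X(0)],\qquad\langle f\rangle=\frac1a\int_0^aEf(t)\,dt.$$

The system starts from any point at any time $-t_L$ with $t_L/a\to\infty$, so the results include long-time averages.

Let $y=\mathrm{const}+\zeta+l-k$ be $\zeta$ reflected in $[0,1]$ [15]. The continuous nondecreasing functions $l$ and $k$ vanish at time 0, and they grow only when $y=0$ and $y=1$, respectively. Solutions with different starting values merge after a rise larger than 1. By (A2), $y$ is therefore a stationary process determined by $\zeta$. We compare $(y,k)$ with

$$y_L(t)=\frac1L\ln^+\frac{|x(at)|}{\sigma_2},\qquad k_L(t)=\frac1L\int_0^{at}g(x)\,dt'.$$

Throughout, we couple the drives so that $\zeta_L\to\zeta$ almost surely. "With high probability" means with probability tending to one.

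**Lemma 1.** *$(y_L,k_L)\to(y,k)$ locally uniformly in probability, and $Ek_L(1)^2$ is bounded.*

*Proof.* Condition on the drive and the signal. Fix a bounded time window and $0<\delta\le1/2$, and write $\Delta$ for the increment over an interval.

*Step 1: motion between the two levels.* On intervals where $y_L\ge\delta$, Itô's formula gives

$$\Delta y_L=\Delta\zeta_L-\Delta k_L+\Delta\mathcal E,\tag{3}$$

where

$$\mathcal E(t)=\frac1L\int_0^{at}\mathbf 1_{\{|x|\ge\sigma_2e^{\delta L}\}}\Big[\frac{\sigma_2}{x}(Rs\,dt'+dB)-\frac{\sigma_2^2}{2x^2}dt'\Big].$$

The integrands are exponentially small in $L$, so $\mathcal E\to0$ uniformly by Doob's inequality. Where $y_L\le1-\delta$ we have $g\le ce^{-\delta L}$, and hence $\Delta k_L=o(1)$.

*Step 2: the upper level.* We claim that

$$y_L(t)\le1+\operatorname{osc}_{[t-1/a,\,t]}(\zeta_L+\mathcal E)+O(1/L).\tag{4}$$

If $|x|\le1$ somewhere on this interval, (4) follows from (3). Otherwise put $\omega=L(\zeta_L+\mathcal E)$. In the original time, (3) gives $\frac d{dt}(|x|^{-\kappa}e^{\kappa\omega})\ge(\kappa/c)e^{\kappa\omega}$. Integration over one unit of time gives (4). Thus $y_L\le1+o(1)$ uniformly.

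*Step 3: the lower level.* Fix $J=[t_0,t_1]$ and put

$$I_j=\int_{aJ}e^{-jZ}dt,\qquad N=I_2^{-1/2}\int_{aJ}e^{-Z}dB.$$

The variable $N$ is standard normal and independent of $x(at_0)$. With $G(t)=\int_{at_0}^tg(x)\,dt'$, variation of constants gives

$$\tilde x(at_1)e^{G(at_1)}=\tilde x(at_0)+\sigma_2\int_{aJ}e^{G-Z}(Rs\,dt+dB).$$

On the event that $y_L\le1-\delta$ throughout $J$, we may replace $G$ by $\min(G,\epsilon)$, where $\epsilon=ca|J|e^{-\delta L}$. Dropping this term from the integral causes an error of root mean square at most $2\epsilon(1+R\sqrt{a|J|})\sqrt{I_2}$. Hence, on that event,

$$\tilde x(at_1)=(1+o(1))\,\sigma_2\sqrt{I_2}\,\big[Q+N+o_P(1)\big],\qquad Q=\frac{\tilde x(at_0)/\sigma_2+R\int_{aJ}se^{-Z}dt}{\sqrt{I_2}}.\tag{5}$$

Here $N$ has a bounded density and is independent of $Q$. Also $L^{-1}\ln\sqrt{I_2}\to-\min_J\zeta$ by Laplace's method. On the same event, therefore, $y_L(t_1)\ge\Delta\zeta-\delta$ with high probability.

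Apply this to all pairs of points in a finite grid whose cells have $\operatorname{osc}\zeta\le\delta$. By Step 1, $y_L$ falls by at most $O(\delta)$ within a cell while it stays below $1-\delta$. So $y_L(t_1)\ge\Delta\zeta-O(\delta)$ holds simultaneously for all intervals on which $y_L\le1-\delta$. On such an interval, use (3) until $y_L$ is first at most $\delta$, and use the last inequality afterwards. This gives

$$\Delta y_L\ge\Delta\zeta-O(\delta).\tag{6}$$

*Step 4: comparison.* Enlarge the window so that $y$ visits both 0 and 1 before the times considered. Given $t$, let $t_0\le t$ be the last time at which $y_L\le\delta$ or $y=1$. Then $y_L(t_0)\le y(t_0)+\delta+o(1)$ by Step 2. On $[t_0,t]$, Eq. (3) gives $\Delta y_L\le\Delta\zeta+o(1)\le\Delta y+o(1)$.

Next let $t_0\le t$ be the last time at which $y_L\ge1-\delta$ or $y=0$. Then $y_L(t_0)\ge y(t_0)-\delta$, and (6) gives $\Delta y_L\ge\Delta y-O(\delta)$. As $\delta$ is arbitrary, $y_L\to y$.

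Finally, cover the window by finitely many intervals on which $y>1/4$ or $y<3/4$. Step 1 gives $\Delta k_L\to\Delta k$ on each.

*Step 5: moments.* Remove the conditioning and take $\delta=1/2$. By (A1), Burkholder's inequality and Kolmogorov's criterion, some Hölder norm $\Lambda$ of $\zeta_L+\mathcal E$ on $[-1,1]$ has bounded moments of every order. Divide $[0,1]$ into cells on which $\zeta_L+\mathcal E$ oscillates by at most $1/4$. Their number is at most polynomial in $\Lambda$.

In each cell, (3) and (4) give $\Delta k_L\le2+\Lambda$ until $y_L$ is first at most $1/2$. In the rest of the cell $y_L\le3/4$, and these parts together contribute $o(1)$. Thus $k_L(1)$ is bounded by a polynomial in $\Lambda$. ∎

Call $m$ a *sampling time* if it starts an excursion of $y$ from 0 that reaches 1. The first time $b$ at which that excursion reaches 1 is its *onset*. Let $m(t)$ be the sampling time of the last onset before $t$, and let $D=-m(0)$ be the *delay*.

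By a fixed rule depending on $\zeta$, choose a rational interval $J$ with $m$ in its interior and $y<1/2$ on $J$. These intervals are disjoint. With $I_1$, $I_2$ and $N=N_m$ defined on $J$, put

$$\tau_m=I_1^2/I_2,\qquad\beta_m=\operatorname{erf}\big(R\sqrt{\tau_m/2}\big),\qquad\eta_m=\operatorname{sgn}\big[S(m/\theta)R\sqrt{\tau_m}+N_m\big].$$

Thus $\eta_m$ is the decision of a receiver that integrates the noisy input for a time $\tau_m$.

**Lemma 2.** *For each $t$, $X(at)=\eta_{m(t)}$ with high probability. Moreover,*

$$C=E\big[\rho(D/\theta)\beta_{m(0)}\big]+o(1),\qquad\frac aL\langle sF\rangle=E\int_0^1\rho\Big(\frac{t-m(t)}\theta\Big)\beta_{m(t)}\,dk(t)+o(1).\tag{7}$$

*Proof.* Suppose that $y\in\{0,1\}$ at some time and that $l+k$ is constant just afterwards. The reflection equation shows that this time is a local extremum of $\zeta$. It follows that $y$ cannot touch 0 or 1 inside an interval of constancy of $l+k$. Otherwise the touching time and the left end of the maximal such interval would violate (A2). Hence $l$ grows immediately before $m$, and $k$ grows immediately after $b$.

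Consequently $m$ is the unique minimizer of $\zeta$ on $J=[t_0,t_1]$, and $\zeta(t_0)-\zeta(m)>y(t_0)$. By Lemma 1, the term of $Q$ containing $\tilde x(at_0)$ is exponentially small. The signal is almost surely constant near $m$, so Laplace's method gives $Q=S(m/\theta)R\sqrt{\tau_m}+o_P(1)$. By (5), $\operatorname{sgn}x(at_1)=\eta_m$ with high probability. Since $y_L\to y$, this sign persists on every compact part of the open excursion.

If $|x|<1/a$ throughout an interval, then $\Delta k_L=O(1/L)$ there. As $k$ grows immediately after $b$, the threshold must be crossed. It is not crossed where $y$ is bounded away from 1. A fixed time is almost surely not an onset, by stationarity, so $X(at)=\eta_{m(t)}$ with high probability.

For white noise and a constant threshold, choose $c'$ with $g(x)\le c'x$ on $[0,x_{th}]$. The generator applied to $\exp(2c'x/\sigma_1^2)$ is at least $c''g-O(p)$ on that interval, with $c''>0$. Dynkin's formula then bounds by $O(1)$ the mean of $\int g\,dt$ up to exit from $(0,x_{th})$, within any fixed window. Negative $x$ is treated in the same way. So again $k$ cannot grow unless the threshold is crossed.

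Given the drive and the signal, $\eta_m$ has mean $S(m/\theta)\beta_m$. Averaging over $S$ gives the formula for $C$. For the second formula, write

$$L^{-1}\int_0^asF\,dt=\int_0^1s(at)\operatorname{sgn}x(at)\,dk_L(t).$$

The limit measure $dk$ has no atoms and is carried by $\{y=1\}$. Lemma 1 supplies both convergence and uniform integrability. ∎

## III. Robustness of supersensitivity

Define

$$v=Ek(1),\qquad V=E\int_0^1\rho\Big(\frac{t-m(t)}\theta\Big)dk(t),\qquad\Phi=E\rho(D/\theta).$$

We have $0<v<\infty$ by (A2) and Lemma 1. In the adiabatic limit, $V=v$ and $\Phi=1$.

The exact dependence on $R$ will be obtained under one further condition.

**(B)** We have $a=L^2/\sigma_1^2$, $\lambda L/\sigma_1^2\to\mu$ and $R/\sigma_1\to r\in[0,\infty]$. There is a coupling in which $\sup_{|t|\le Ka}|Z(t)-\lambda t-\sigma_1W(t)|\to0$ in probability for every $K$.

White noise satisfies the coupling condition trivially. The chaotic examples obey an almost sure invariance principle with error $O(t^{1/2-\epsilon})$ for some $\epsilon>0$ [14]. They therefore satisfy it at weak coupling, when $\sigma_1^{2\epsilon}L^{1-2\epsilon}\to0$.

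**Theorem 1.** *Under (A1) and (A2), $\langle g\rangle\sim vL/a$. In cases (a) and (b), let $R>0$ be fixed. Then all limit points of $(a/L)\langle sF\rangle$ lie in $[\beta_0V,V]$, and all limit points of $C$ lie in $[\beta_0\Phi,\Phi]$.*

*(a) If $|\dot Z|\le M$, one may take $\beta_0=\operatorname{erf}(R\sqrt{2/M})$.*

*(b) If $Z$ is Gaussian and $\operatorname{Var}Z(u)\le\bar\Sigma$ for $|u|\le1$ and all $L$, one may take $\beta_0(R)>0$, with $\beta_0(R)\to1$ as $R\to\infty$.*

*(c) Under (B), $(a/L)\langle sF\rangle\to V\tanh\pi r$ and $C\to\Phi\tanh\pi r$.*

*Proof.* The first statement is Lemma 1. By (7), the others concern only $\tau_m$.

(a) Put $f=e^{-Z}$ and $U(t)=\int_{at_0}^tf$. Let $f_e$ be the larger endpoint value of $f$ on $aJ$. Since $|\dot f|\le Mf$, we have $f\le f_e+M\min(U,I_1-U)$. Therefore

$$I_2=\int f\,dU\le f_eI_1+MI_1^2/4.$$

The minimum of $\zeta$ is interior, so $f_e/I_1\to0$. Hence $\liminf\tau_m\ge4/M$.

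(b) It suffices to show that $1/\tau_m$ is tight. There are only countably many choices of $J$, so we may fix a deterministic one. Put $f=e^{-Z}/I_1$, so that $1/\tau=\int_{aJ}f^2$. For $t$ at distance at least 1 from the ends of $aJ$, Jensen's inequality gives

$$f(t)\le\tfrac12e^Y,\qquad Y=\tfrac12\int_{-1}^1[Z(t+u)-Z(t)]\,du.$$

The Gaussian variable $Y$ is centered and has variance at most $\bar\Sigma$. Writing $\Sigma(u)=\operatorname{Var}Z(u)$, we find for every $d$ that

$$\operatorname{Cov}\big(Y,Z(t+d)-Z(t)\big)=\tfrac12\int_0^1\Big[\Sigma(u)-\operatorname{Cov}\big(Z(u),Z(d+u)-Z(d)\big)\Big]du\le\bar\Sigma.$$

Weighting the law by $e^Y/Ee^Y$ shifts each increment $Z(t+d)-Z(t)$ by this covariance. It therefore multiplies $f(t)=1/\int e^{-[Z(t')-Z(t)]}dt'$ by at most $e^{\bar\Sigma}$. Thus

$$Ef(t)^2\le\tfrac12E[e^Yf(t)]\le\tfrac12e^{3\bar\Sigma/2}Ef(t).$$

Since $\int f=1$, the interior part of $\int f^2$ has bounded mean. When $J$ belongs to a sampling time, the two end pieces are exponentially small. This proves tightness.

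(c) By Girsanov's theorem, Brownian laws with converging drifts converge in total variation on bounded intervals. We may thus arrange that $Z(at)=L\zeta(t)+o(1)$, with $\zeta(t)=\mu t+W(t)$. For a fixed $J$, let $m$ be the minimizer of $\zeta$ on $J$. Then

$$\sigma_1^2\tau=(1+o(1))\frac{\big(\int e^{-\mathcal R_L(u)}du\big)^2}{\int e^{-2\mathcal R_L(u)}du},\qquad\mathcal R_L(u)=L\big[\zeta(m+u/L^2)-\zeta(m)\big],$$

where the integrals run over $L^2(J-m)$.

Given $m$, the two sides of a Brownian path at its minimum are independent meanders. The law of a meander is absolutely continuous with respect to that of a three-dimensional Bessel process [16]. The path on $J$, with any drift, is therefore absolutely continuous with respect to a reference law with two independent Bessel sides.

Under the reference law, $\mathcal R_L$ is again a two-sided Bessel process, and both integrals converge on the whole line. So $\sigma_1^2\tau$ converges in law to a variable $\tau^*$. Up to an arbitrarily small error, it depends only on a shrinking neighborhood of $m$. Blumenthal's zero-one law makes it asymptotically independent of the path. This mixing form of convergence survives an absolutely continuous change of law. It also holds jointly for disjoint intervals, because their increments are independent. Hence $\beta_m$ in (7) may be replaced by $E\operatorname{erf}(r\sqrt{\tau^*/2})$.

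To evaluate this for finite $r$, consider $\hat x(t)=e^{W(t)}\int_0^te^{-W}(r\,dt'+dB)$. Conditioning on $W$ and using the convergence just proved gives

$$E\operatorname{sgn}\hat x(t)\to E\operatorname{erf}\big(r\sqrt{\tau^*/2}\big)\qquad(t\to\infty).$$

By Itô's formula, $\operatorname{arsinh}\hat x$ is a unit diffusion with drift $r/\cosh(\cdot)$. A unit diffusion whose drift is integrable, with integral $z$, rescales to a skew Brownian motion of mean sign $\tanh z$ [17]. Here $z=\pi r$. The case $r=\infty$ follows from $\tau^*>0$. ∎

For reflected Brownian motion, $v$ is half the stationary density at 1, namely $v=\mu/(1-e^{-2\mu})$. At $\lambda=0$ and in the adiabatic limit, white noise therefore gives

$$\langle sF\rangle\sim\frac{\sigma_1^2}{2L}\tanh\frac{\pi R}{\sigma_1}.$$

For $g=|x|$ this proves (1), with the prefactor $x_b=\sigma_1^2/2$.

The theorem also shows that (1) is not universal, in two ways. First, a bounded chaotic drive of fixed strength keeps the order $1/L$, but $1-\beta_0\le e^{-2R^2/M}$. At large $R$ this is smaller than $1-\tanh(\pi R/\sigma_1)$, so such chaos is more robust than (1) allows. Second, for fractional noise in the adiabatic limit,

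$$\langle sF\rangle\asymp\big[\ln(1/\sigma_2)\big]^{1-1/H}\qquad\text{for every }R>0\text{ and }0<H<1.$$

Every negative power of the logarithm thus occurs. The exponent agrees with the boundary singularity of reflected fractional Brownian motion found numerically in [8].

## IV. Resonant behavior

Assume (B) and $\theta<\infty$. The parameters enter only through the limits

$$\mu=\lim\frac{\lambda L}{\sigma_1^2},\qquad\theta=\lim\frac{\sigma_1^2T}{L^2},\qquad w=r\sqrt\theta=\lim\frac{R\sqrt T}L.$$

Tuning the drive changes $\mu$ and $\theta$ but leaves $w$ fixed. Theorem 1 gives

$$C\to C_\infty(\mu,\theta)=\Phi(\mu,\theta)\tanh\frac{\pi w}{\sqrt\theta},\qquad\Phi(\mu,\theta)=\frac1\theta\int_0^\theta P(D\le t)\,dt.\tag{8}$$

This holds along arbitrary parameter sequences, and hence locally uniformly.

**Theorem 2.** *Put $\varphi(z)=\sinh z/z$ and $\gamma=\sqrt{\mu^2+2q}$. The delay has the Laplace transform*

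$$\chi(q)=Ee^{-qD}=\frac{\varphi(\gamma)}{\varphi(\mu)\,[1+2q\varphi(\gamma)^2]}.\tag{9}$$

*For every $\theta$, $\Phi$ is even in $\mu$ and decreases strictly to zero with $|\mu|$. At $\mu=0$, with $\omega_n=(n+\frac12)\pi$,*

$$\Phi(0,\theta)=1-\frac5{3\theta}+\sum_{n\ge0}(-1)^n\Big(\frac4{\omega_n^3}+\frac{16}{\theta\omega_n^5}\Big)e^{-\omega_n^2\theta/2}.\tag{10}$$

*For $0<w<\infty$, $C_\infty$ has exactly one local maximum. It lies at $\mu=0$ and at a value $\theta^*(w)$ that increases with $w$. For $w=\infty$, $C_\infty(0,\theta)$ is strictly increasing in $\theta$.*

*Proof.* The onsets form a stationary renewal process. A cycle consists of a passage of $y$ from 1 to 0, followed by a passage from 0 to 1. Solving $\frac12f''+\mu f'=qf$ gives the standard transforms (compare [10]). The two passage times have transforms $\gamma e^{\mp\mu}/(\gamma\cosh\gamma\mp\mu\sinh\gamma)$. The rise time $b-m$, which is the passage time from $0+$ to 1 conditioned on avoiding 0, has transform $\varphi(\mu)/\varphi(\gamma)$. The cycle length $\ell$ thus satisfies

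$$\hat\ell(q)=Ee^{-q\ell}=\frac1{1+2q\varphi(\gamma)^2},\qquad E\ell=2\varphi(\mu)^2.\tag{11}$$

The delay is the age of the current cycle plus the rise time of the preceding cycle. These are independent, and the age has transform $(1-\hat\ell)/(qE\ell)$. Multiplication gives (9).

**(1) Dependence on $\lambda$.** Equation (9) depends only on $u=\mu^2$. The product formula for $\sinh$ gives

$$\psi(u):=\frac d{du}\ln\varphi(\sqrt u)=\sum_{j\ge1}\frac1{u+j^2\pi^2}.$$

Differentiating (9), we obtain

$$-\frac\partial{\partial u}\frac\chi q=\chi\left[\sum_{j\ge1}\frac2{(u+j^2\pi^2)(u+j^2\pi^2+2q)}+2\psi(u+2q)\frac{1-\hat\ell(q)}q\right].$$

The sum in the bracket is the Laplace transform of a strictly positive function. The second term is a product of transforms of nonnegative functions, since $(1-\hat\ell)/q$ is the transform of $P(\ell>t)$. The law of $D$ charges every interval $(0,\epsilon)$, because $\chi$ decays more slowly than any exponential in $q$. The right side is therefore the transform of a strictly positive function.

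Now $\chi/q$ is the transform of $P(D\le t)$. Integrating in $u$ and using uniqueness of Laplace transforms, we see that increasing $u$ strictly lowers $P(D\le t)$ for almost every $t$. By (8), it strictly lowers $\Phi$. The age has density at most $1/E\ell$, so $\Phi\le\theta/E\ell\to0$ as $|\mu|\to\infty$.

**(2) Dependence on $\sigma_1$.** At $\mu=0$, Eq. (9) becomes $\chi=-\frac d{dq}(1/\cosh\sqrt{2q})$. So $D$ has density $tf(t)$, where $f$ is the density of the Brownian exit time from $[-1,1]$. That exit time has mean 1 and second moment $5/3$ [18]. By Jacobi's identity for the cube of Euler's product,

$$f(t)=\sum_{n\ge0}(-1)^n\omega_ne^{-\omega_n^2t/2}=\frac\pi2e^{-\pi^2t/8}\prod_{j\ge1}\big(1-e^{-j\pi^2t}\big)^3.$$

Inserting the series into $\Phi=1-ED/\theta+E(D-\theta)_+/\theta$ gives (10).

Each factor of the product is log-concave as a function of $\ln t$, because $z/(e^z-1)$ decreases in $z$. Hence $\ln D$ has a log-concave density. As a function of $\ln\theta$, $\Phi$ is the convolution of this density with the log-concave function $z\mapsto(1-e^{-z})_+$. So $\ln\Phi$ is concave in $\ln\theta$ [19].

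With $z=\pi w/\sqrt\theta$, the derivative of $\ln\tanh z$ with respect to $\ln\theta$ is $-z/\sinh2z$. This strictly decreases with $\theta$. Thus $\ln C_\infty(0,\theta)$ is strictly concave in $\ln\theta$, and it tends to $-\infty$ at both ends. Its unique maximizer solves

$$\theta\,\partial_\theta\ln\Phi=z/\sinh2z.$$

The left side is nonincreasing in $\theta$. The right side increases with $\theta$ and decreases with $w$. Hence $\theta^*$ increases with $w$. Part (1) excludes local maxima at $\mu\ne0$. When $w=\infty$, only the increasing factor $\Phi$ remains. ∎

This proves, in the limit, both resonances observed in [4]. It also explains why the resonance in $\sigma_1$ needs additive noise. The peak in $\lambda$ has width of order $\sigma_1^2/L$, and the best drive strength is $\sigma_1=L\sqrt{\theta^*(w)/T}$.

The peak height $C^*$ depends only on $w$. Equations (8) and (10) give

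$$C^*\sim\pi w\max_\theta\frac{\Phi(0,\theta)}{\sqrt\theta}\approx0.94\,w\quad(w\to0),\qquad1-C^*\sim\frac{5\ln^2w}{3\pi^2w^2}\quad(w\to\infty).$$

The first maximum lies near $\theta=4.8$. The second relation follows by minimizing $2e^{-2z}+5z^2/(3\pi^2w^2)$ over $z$.

For chaos of fixed strength, the same function $\Phi(\mu,\theta)$ bounds the resonance curve from both sides, by Theorem 1(a). The two bounds differ by a fraction of at most $e^{-2R^2/M}$.

## V. Information gain

Hu and Zhou compare $C$ with $C_{in}=R/\sqrt{1+R^2}$. Equation (8) decides when this gain occurs. Take white noise with fixed $\sigma_1\le\pi\sqrt{2/3}$, which includes their value $0.964$, and put $z=\pi R/\sigma_1$. Then

$$R\,\partial_R\ln\frac{C_\infty}{C_{in}}=\frac{2z}{\sinh2z}-\frac1{1+R^2}<0,$$

because $\sinh(2z)/2z>1+2z^2/3\ge1+R^2$. The ratio $C_\infty/C_{in}$ therefore falls from $\pi\Phi/\sigma_1$ to $\Phi<1$ as $R$ increases. A gain exists exactly when $\pi\Phi>\sigma_1$, and it then occupies a single interval $0<R<R_c$.

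This comparison depends on the unit of time, since $R^2$ is a rate. A criterion free of that choice is the Shannon information. The noisy input $Rs\,dt+dB$ has capacity $R^2/2$ nats per unit time [20]. Processing cannot increase information, and the next theorem determines how much is lost.

**Theorem 3.** *Assume (B) with $r<\infty$. Let $\mathcal I$ be the mutual information between the signal and finitely many readings $X(at_i)$, at fixed times $t_i\in[0,K]$. With $z=\pi r$,*

$$\limsup_{L\to\infty}\mathcal I\le\Big(1+\frac{K\mu^2}{2\sinh^2\mu}\Big)(z\tanh z-\ln\cosh z)\le\Big(1+\frac K2\Big)\frac{\pi^2r^2}2.\tag{12}$$

*The ratio of $\lim\mathcal I$ to the last bound can be made arbitrarily close to $3/4$ or larger.*

*Proof.* By Lemma 2 and the proof of Theorem 1(c), the conditional law of the readings given $S$ converges to that of an ideal device. In that device, given $\zeta$ and $S$, the signs $\eta_m$ are independent with means $S(m/\theta)\tanh z$. The readings take finitely many values, so $\mathcal I$ converges as well.

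Revealing $\zeta$ and all the relevant signs can only increase the information. Each sign is one use of a binary symmetric channel of capacity $z\tanh z-\ln\cosh z$. This capacity is at most $z^2/2$, since its derivative is $z/\cosh^2z$. The readings involve the sign held at time 0 and one further sign for each onset in $[0,K]$. By (11), the expected number of signs is $1+K/E\ell$. This proves (12).

For the last statement, take $\mu=0$ and $\theta=\infty$, and let $\bar X$ be the average of the ideal output over $[0,K]$. Apart from end terms, $K\bar X$ is a sum of independent signs multiplied by cycle lengths. Equation (11) gives $E\ell=2$ and $E\ell^2=16/3$. Let $K\to\infty$ with $3Kz^2/8=\epsilon$ fixed. The renewal central limit theorem gives

$$\sqrt{3K/8}\,\bar X\Rightarrow\sqrt\epsilon\,S(0)+N,$$

with $N$ standard normal. This binary Gaussian channel carries information $(1+o(1))\epsilon/2$ as $\epsilon\to0$, while the last bound in (12) tends to $2\epsilon/3$. Finite averages of readings approximate $\bar X$, and mutual information is lower semicontinuous under weak convergence. The ratio $3/4$ follows. ∎

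Dividing (12) by the observation time $Ka=KL^2/\sigma_1^2$, for large $K$, gives

$$\text{information rate}\;\le\;(1+o(1))\,\frac{\pi^2}{2L^2}\cdot\frac{R^2}2.$$

The prefactor does not depend on $\sigma_1$, $\lambda$, $T$ or the nonlinearity. The constant $\pi^2/2$ cannot be lowered below $3\pi^2/8$. For inputs near $10^{-7}$, as in [4], the leading-order bound is about 2% of the capacity. The gain in correlation thus comes with a large loss of information.

To conclude, one sampling mechanism accounts for the robustness, the resonance and the information balance of symmetry-breaking on-off intermittency. The results are asymptotic, and we have not estimated the corrections at finite $L$. For chaos of fixed strength, we have bounded the dependence on $R$ rather than determined it. We have also assumed a dissipative nonlinearity and no feedback of $x$ on the drive, which can destroy supersensitivity [21]. The hypotheses have not been verified for the Duffing-driven system simulated in [4].
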